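\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}{Definition}
\newenvironment{example}{\medskip\noindent\textbf{Example.}}{\medskip}

\newcommand{\Sec}[1]{\S\ref{#1}}
\newcommand{\Thm}[1]{Thm.~\ref{#1}}
\newcommand{\Lem}[1]{Lem.~\ref{#1}}
\newcommand{\Eq}[1]{(\ref{#1})}

\title{A Complete Family of Generating Forms for Volume-Preserving Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

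\begin{document}
\maketitle

\begin{abstract}
We construct $2^{n-2}$ types of implicit generating forms for volume-preserving maps of $\Rset^n$. The forms of Carroll and of Lomel\'{\i} and Meiss make up one of these types. For each type we find the twist condition that characterizes the real analytic maps it generates. For $n\ge3$ the list is complete: any linear family of implicit equations that generates the volume-preserving maps has one of these types at a generic point. Only the previously known type generates all smooth twist maps.
\end{abstract}

\section{Introduction}

Let $M=\Rset^n$ and $\Omega=dx_1\wedge\cdots\wedge dx_n$. A map $X=f(x)$ of $M$ is volume preserving when it solves the nonlinear equation $\det Df=1$. In the plane, generating functions linearize this equation: $f$ is written implicitly as $u(x,X)=0$, and the admissible $u$ form an affine space. The classical generating functions depend either on one old and one new coordinate or, following Poincar\'e, on the midpoint $\frac12(x+X)$. Our aim is to determine what takes their place when $n\ge3$.

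Lomel\'{\i} and Meiss \cite{LM09} set this problem in the language of forms. On $N=M\times M$, with coordinates $(x,X)$, put
\[
 \Gamma_0=X_1\,dX_2\wedge\cdots\wedge dX_n-(-1)^{n-1}x_n\,dx_1\wedge\cdots\wedge dx_{n-1}\;,
\]
so that $\omega=d\Gamma_0$ is the difference of the volume forms of the two factors. They call an $(n-2)$-form $\Lambda$ a \emph{generating form} for $f$ if the zero set of
\[
 \Gamma=\Gamma_0-d\Lambda
\]
is the graph of $f$. Let $h_k(x,X)=(x_1,\ldots,x_k,X_{k+1},\ldots,X_n)$. Their main theorem states that
\begin{equation}\label{eq:LMform}
 \Lambda=\sum_{k=1}^{n-1}(\Phi^k\circ h_k)\,dx_1\wedge\cdots\wedge dx_{k-1}\wedge dX_{k+2}\wedge\cdots\wedge dX_n
\end{equation}
is a generating form whenever the functions $\Phi^k$ satisfy the $n-1$ twist conditions
\begin{equation}\label{eq:LMtwist}
 0<\ell_1\le|\partial_{k,k+1}\Phi^k|\le\ell_2\;.
\end{equation}
They also ask for a characterization of the maps that arise in this way.

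The implicit equations that come from \Eq{eq:LMform} are due to Carroll \cite{Car04}. Related equations, written with determinants in place of forms, were given by Shang \cite{Sha94} and Quispel \cite{Qui95}. On $\Rset^3$, permuting coordinates produces thirty-six forms \cite{LM09}. Xue and Zanna \cite{XZ14} connected six of them with splitting methods, and Verdier, Xue and Zanna \cite{VXZ16} reduced all of them to five classes under relabeling and adjunction. Each of these forms reduces to \Eq{eq:LMform} if the old and new variables are relabeled separately. As far as we know, no generating forms of a different kind have been found, and it has not been asked whether there are any.

We show that there are, and we classify them. In \Sec{sec:R3} we give a new kind of generating form on $\Rset^3$, together with a map that it generates although none of the thirty-six forms does, in any linear coordinates. In \Sec{sec:Rn} we attach a type of generating form to each composition of $n-1$, that is, to each way of writing $n-1$ as an ordered sum of positive integers. The theorem of \cite{LM09} is the case $1+\cdots+1$ of \Thm{thm:global}.

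In \Sec{sec:twist} we prove converses. An analytic map is generated near its graph by a form of a given type exactly when one determinant does not vanish (\Thm{thm:analytic}). We characterize the maps generated under \Eq{eq:LMtwist} (\Thm{thm:LM}), and show that every other type misses some smooth twist maps (\Thm{thm:smooth}). In \Sec{sec:class} we prove that the list of types is complete (\Thm{thm:class}), even among linear families of implicit equations that are not assumed to come from forms.

\section{Generating Forms: An Example on $\Rset^3$}\label{sec:R3}

Write $(X,Y,Z)=f(x,y,z)$, and define three two-forms by
\[
 (dY-\lambda\,dx)\wedge(dZ-\lambda\,dy)=\eta_1+\lambda\eta_2+\lambda^2\eta_3\;.
\]
Then $\Gamma_0=X\eta_1-z\eta_3$. Suppose that $d\Lambda=\varphi_1\eta_1+\varphi_2\eta_2+\varphi_3\eta_3$, where the $\varphi_a$ depend on $(x,y,Y,Z)$. The right side is closed when
\begin{equation}\label{eq:maxwell}
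 \partial_x\varphi_a+\partial_Y\varphi_{a+1}=0\;,\qquad
 \partial_y\varphi_a+\partial_Z\varphi_{a+1}=0\;,\qquad a=1,2\;.
\end{equation}
The condition $\Gamma=0$ is again just three equations,
\begin{equation}\label{eq:map3}
 X=\varphi_1\;,\qquad 0=\varphi_2\;,\qquad z=-\varphi_3\;.
\end{equation}
They can be solved locally in either direction under a single twist condition: the matrix $\partial(\varphi_1,\varphi_2)/\partial(x,y)=-\partial(\varphi_2,\varphi_3)/\partial(Y,Z)$ must be invertible.

The system \Eq{eq:maxwell} is the self-dual Maxwell system in signature $(2,2)$. Each $\varphi_a$ solves John's ultrahyperbolic equation, and the integral formulas of John and Penrose \cite{Joh38,Pen69} supply the solutions
\[
 \varphi_a=\int_0^1\lambda^{a-1}G(\lambda,Y-\lambda x,Z-\lambda y)\,d\lambda
\]
for an arbitrary smooth function $G$.

\begin{example}
Consider the volume-preserving diffeomorphism of $\Rset^3$ given by
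\[
 Y=-y+\cos\vartheta\;,\qquad Z=x+\sin\vartheta\;,\qquad X=\vartheta+\tfrac12(Y^2+Z^2)\;,
\]
where $\vartheta=z+\frac12(x^2+y^2)$. Put $w=(Y+y)+i(Z-x)$. On a neighborhood of the entire graph there is a branch of $\arg w$ that equals $\vartheta$ on the graph. The functions
\[
 \varphi_1=\arg w+\tfrac12(Y^2+Z^2)\;,\qquad \varphi_2=\log|w|\;,\qquad
 \varphi_3=-\arg w+\tfrac12(x^2+y^2)
\]
satisfy \Eq{eq:maxwell}, and \Eq{eq:map3} is the given map.

Each of the thirty-six forms requires some entry of $Df$ to be nowhere zero. In arbitrary linear coordinates on the source and target, such an entry is $\epsilon\cdot Df\,e$ for nonzero vectors $\epsilon=(\epsilon_1,\epsilon')$ and $e=(e',e_3)$. Let $r=(x,y)$, let $\gamma=(\cos\vartheta,\sin\vartheta)$, and let $\perp$ denote rotation by $\pi/2$. In the coordinates $(r,\vartheta)$,
\[
 \epsilon\cdot Df\,e=\bigl[\epsilon_1(1+r\cdot\gamma)+\epsilon'\cdot\gamma^\perp\bigr](e_3+r\cdot e')
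 +\epsilon_1(r\cdot e'+\gamma\cdot e'^\perp)+\epsilon'\cdot e'^\perp\;.
\]
If $\epsilon_1$ and $e'$ are both nonzero, the quadratic part in $r$ is indefinite when $\gamma\cdot e'=0$. If only one of them is nonzero, the expression is a nonconstant affine function of $r$ for suitable $\vartheta$. If both are zero, it equals $e_3\,\epsilon'\cdot\gamma^\perp$. In every case it has a zero, so none of the thirty-six forms generates this map.
\end{example}

\section{Generating Forms on $\Rset^n$}\label{sec:Rn}

Fix a composition $\bfm=(m_1,\ldots,m_r)$ of $n-1$; there are $2^{n-2}$ of them. Set $p_1=1$ and $p_{i+1}=p_i+m_i$, so that $p_{r+1}=n$. Define the blocks of indices
\[
 I_i=\{p_i,\ldots,p_{i+1}-1\}\;,\qquad J_i=I_i+1\;.
\]
For $b=1,\ldots,n-1$ let
\[
 \theta^i_b(\lambda)=\begin{cases}
  -dx_b\;,& b<p_i\;,\\
  dX_{b+1}-\lambda\,dx_b\;,& b\in I_i\;,\\
  dX_{b+1}\;,& b\ge p_{i+1}\;,
 \end{cases}
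\]
and define constant $(n-1)$-forms $\eta_1,\ldots,\eta_n$ by
\begin{equation}\label{eq:eta}
 \eta^i(\lambda)=\theta^i_1(\lambda)\wedge\cdots\wedge\theta^i_{n-1}(\lambda)=\sum_{k=0}^{m_i}\lambda^k\eta_{p_i+k}\;.
\end{equation}
This is consistent, since the leading coefficient of $\eta^i$ is the constant term of $\eta^{i+1}$. The form $\eta_a$ has degree $a-1$ in $dx$, so the $\eta_a$ are independent. Moreover $\Gamma_0=X_1\eta_1-x_n\eta_n$.

\begin{defi}
An $(n-2)$-form $\Lambda$ on an open subset of $N$ has \emph{type} $\bfm$ if $d\Lambda=\sum_a\varphi_a\eta_a$ for some functions $\varphi_a$.
\end{defi}

For such a form $\Gamma=\sum_a u_a\eta_a$, with $u=(X_1-\varphi_1,-\varphi_2,\ldots,-\varphi_{n-1},-x_n-\varphi_n)$. For any map $u$ with values in $\Rset^n$ we write
\[
 P=-\partial_xu\;,\qquad Q=\partial_Xu\;,
\]
so that a map defined by $u=0$ has Jacobian $Q^{-1}P$. The diagonal block of $P$ with index set $I$ is denoted by $P_I$, and the identity matrix by $\one$. Let $T_\bfm$ be the vector space of pairs of matrices $(P,Q)$ such that
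\begin{itemize}
 \item $P$ is block lower triangular for the blocks $I_1,\ldots,I_r,\{n\}$;
 \item $Q$ is block upper triangular for the blocks $\{1\},J_1,\ldots,J_r$;
 \item $P_{I_i}=Q_{J_i}$ for each $i$, and $P_{nn}=Q_{11}$.
\end{itemize}
Clearly $\det P=\det Q$ on $T_\bfm$. Similar shifted blocks occur in the solutions of the Yang--Baxter equation of Belavin--Drinfeld and Cremmer--Gervais \cite{BD82,CG90}.

\begin{lem}\label{lem:closed}
The products of the $\eta_a$ with covectors span a space $\cE$ of dimension $n^2+1$. Moreover, $d(\sum_a u_a\eta_a)=\ell\omega$ if and only if $(P,Q)\in T_\bfm$ and $P_{nn}=Q_{11}=\ell$.
\end{lem}

\proof
Expand $\theta^i_b(\lambda)\wedge\eta^i(\lambda)=0$ in powers of $\lambda$. This shows that $dx_b\wedge\eta_a=0$ when $b$ precedes the block of $a$ in $I_1,\ldots,I_r,\{n\}$, and that $dX_b\wedge\eta_a=0$ when $b$ follows the block of $a$ in $\{1\},J_1,\ldots,J_r$. It also gives $dX_{b+1}\wedge\eta_{a+1}=dx_b\wedge\eta_a$ for $a,b\in I_i$. Therefore
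\begin{align*}
 d\sum_au_a\eta_a={}&Q_{11}\,dX_1\wedge\eta_1-P_{nn}\,dx_n\wedge\eta_n
  +\sum_i\sum_{a,b\in I_i}(Q_{a+1,b+1}-P_{ab})\,dx_b\wedge\eta_a\\
 &+\sum_i\sum_{a\in I_i}\Bigl(\sum_{b\le p_i}Q_{a+1,b}\,dX_b\wedge\eta_{a+1}
  -\sum_{b\ge p_{i+1}}P_{ab}\,dx_b\wedge\eta_a\Bigr)\;.
\end{align*}
There are $2+(n-1)(n+1)$ products on the right, and each is nonzero. Give $dx_b$ and $dX_{b+1}$ the label $b$. Every monomial of $\eta_a$ carries each of the labels $1,\ldots,n-1$ once. The products above are distinguished by their degree in $dx$ and their one extra label, so they are independent. Both claims follow, since $\omega=dX_1\wedge\eta_1-dx_n\wedge\eta_n$.
\qed

\medskip
For a form of type $\bfm$ we have $d\Gamma=\omega$, so the lemma applies with $\ell=1$. We call
\[
 B_i=P_{I_i}=Q_{J_i}=(\partial\varphi_a/\partial x_b)_{a,b\in I_i}
\]
the \emph{twist matrices} of $\Lambda$.

\begin{teo}\label{thm:global}
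Let $\Lambda$ be a smooth form of type $\bfm$ on $N$ whose twist matrices are invertible, with $\sup_N\|B_i^{-1}\|<\infty$. Then $\Lambda$ is a generating form. It generates the volume-preserving diffeomorphism of $\Rset^n$ given by
\[
 X_1=\varphi_1\;,\qquad \varphi_2=\cdots=\varphi_{n-1}=0\;,\qquad x_n=-\varphi_n\;.
\]
\end{teo}

\proof
By Hadamard's theorem \cite{Had06}, a smooth map of $\Rset^m$ whose Jacobian has a uniformly bounded inverse is a diffeomorphism. Fix $x$. Since $Q$ is block upper triangular, the equations $u_a=0$ with $a\in J_r$ involve only the $X_b$ with $b\in J_r$. Their Jacobian is $B_r$, so they have exactly one solution. The blocks $J_{r-1},\ldots,J_1$ are then solved in turn, and finally $X_1$ is found, as $Q_{11}=1$. In the same way, for fixed $X$ the blocks $I_1,\ldots,I_r,\{n\}$ determine $x$ uniquely. Thus $\{u=0\}$ is the graph of a bijection $f$. It is smooth by the implicit function theorem, and $\det Df=\det P/\det Q=1$.
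\qed

\medskip
When $\bfm=(1,\ldots,1)$, the form \Eq{eq:LMform} has
\begin{equation}\label{eq:LMd}
 d\Lambda=\sum_{k=1}^{n-1}\bigl[(\partial_{k+1}\Phi^k\circ h_k)\,\eta_k-(\partial_k\Phi^k\circ h_k)\,\eta_{k+1}\bigr]\;,
 \qquad B_k=\partial_{k,k+1}\Phi^k\circ h_k\;.
\end{equation}
This recovers the theorem of \cite{LM09}, without the upper bound $\ell_2$. The forms of \Sec{sec:R3} have type $\bfm=(2)$.

Every type has many members. Since $(\one,\one)\in T_\bfm$, the choice $u=X-x$ comes from a form of type $\bfm$ that generates the identity. Let $h^i_\lambda:N\to\Rset^{n-1}$ be the linear map with components $\theta^i_b(\lambda)$, and let $\rho^i_\lambda$ be any smooth family of $(n-2)$-forms on $\Rset^{n-1}$. Then $d\,(h^i_\lambda)^*\rho^i_\lambda$ is a multiple of $\eta^i(\lambda)$, so
\[
 \sum_i\int_0^1(h^i_\lambda)^*\rho^i_\lambda\,d\lambda
\]
has type $\bfm$. If the second derivatives of the $\rho^i_\lambda$ are uniformly small, adding this to the generator of the identity gives a form to which \Thm{thm:global} applies.

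\section{Twist Conditions}\label{sec:twist}

We now ask which maps are generated by a given type. For $A\in SL_n(\Rset)$ let $j_A(x)=(x,Ax)$, and define vectors $w_a$ by $i_{w_a}\Omega=j_A^*\eta_a$. Let $W(A)$ be the matrix with columns $w_a$. The \emph{twist determinant} is the polynomial
\[
 \Delta_\bfm(A)=\det W(A)\;.
\]
For example, in the notation of \Sec{sec:R3} one finds $\Delta_{(2)}(Df)=\det(Cb,b)$, where $C=\partial(Y,Z)/\partial(x,y)$ and $b=\partial(Y,Z)/\partial z$. For a map $f$ we write $j(x)=(x,f(x))$.

\begin{lem}\label{lem:twist}
Suppose that $\Gamma=\sum_au_a\eta_a$ satisfies $d\Gamma=\omega$ and vanishes on the graph of $f$. Then $W(Df)\,Q\,Df=\one$ on the graph. In particular, $\Delta_\bfm(Df)\prod_i\det B_i=1$.
\end{lem}

\proof
Since $j^*\omega=d\,j^*\Gamma=0$, the map $f$ preserves volume. Contract $\omega=\sum_a du_a\wedge\eta_a$ with a vector $(0,v)$ and pull back by $j$. Because $j^*du_a=0$, the result is $f^*(i_v\Omega)=\sum_a(Qv)_a\,j^*\eta_a$. This says that $(Df)^{-1}v=WQv$.
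\qed

\medskip
Applied to the identity map, this gives $\Delta_\bfm(\one)=1$. Hence $\Delta_\bfm\ne0$ on an open dense subset of $SL_n(\Rset)$.

We say that $\Lambda$ generates $f$ \emph{near its graph} if $\Lambda$ is defined on a neighborhood of the graph, and $\Gamma$ vanishes there exactly on the graph. Following \cite{LM09}, $f$ is \emph{exact} if $j^*\Gamma_0$ is exact. On a contractible domain every volume-preserving map is exact.

\begin{teo}\label{thm:analytic}
Let $f$ be a real analytic, exact volume-preserving map on an open set $D\subset M$. Then $f$ is generated near its graph by a form of type $\bfm$ if and only if $\Delta_\bfm(Df)\neq0$ on $D$. In that case $\Gamma$ can be chosen analytic, and its germ along the graph is then unique.
\end{teo}

\proof
Necessity is \Lem{lem:twist}. For sufficiency we solve a chain of Cauchy problems, as in the proof of the Cartan--K\"ahler theorem \cite{BCG91}. Use the coordinates $(x,t)$, where $t=X-f(x)$, and put $Z_k=\partial/\partial t_k$. Let $\overline\beta$ denote the pull-back of a form $\beta$ to the slices $t=\text{const}$. Cartan's formula gives
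\begin{equation}\label{eq:cartan}
 \overline{i_{Z_k}d\beta}=\partial_{t_k}\overline\beta-d\,\overline{i_{Z_k}\beta}\;.
\end{equation}
If $\Gamma=\sum u_a\eta_a$, then $\overline\Gamma=i_{Wu}\Omega$, and $W=W(Df)$ is invertible. Thus
\begin{equation}\label{eq:CK}
 \overline{i_{Z_k}d\Gamma}=\overline{i_{Z_k}\omega}
\end{equation}
is a linear system in Cauchy--Kovalevskaya form, expressing $\partial_{t_k}u$ through $u$ and $\partial_xu$. Let $F_k=\{t_{k+1}=\cdots=t_n=0\}$. Near a point of the graph, start with $u=0$ on $F_0$, and extend $u$ from $F_{k-1}$ to $F_k$ by solving \Eq{eq:CK}. This determines an analytic $\Gamma$, and any analytic solution of our problem must coincide with it.

It remains to show that the closed form $H=d\Gamma-\omega$ is zero. It takes values in $\cE$. At each point the $n^2$ forms $dt_l\wedge\eta_a\in\cE$ are independent, since $\overline{i_{Z_k}(dt_l\wedge\eta_a)}=\delta_{kl}\overline{\eta_a}$. They vanish on the slices, while some $dx_b\wedge\eta_1$ does not. Since $\dim\cE=n^2+1$, we conclude that wherever $\overline H=0$,
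\begin{equation}\label{eq:H}
 H=\sum_l dt_l\wedge H_l\;,\qquad H_l\in\operatorname{span}\{\eta_a\}\;,\qquad \overline{H_l}=\overline{i_{Z_l}H}\;.
\end{equation}
The pull-back of $H$ to $F_0$ is zero because $f$ preserves volume. Suppose that its pull-back to $F_{k-1}$ is zero. On $F_k$ we have $\overline{i_{Z_k}H}=0$, so \Eq{eq:cartan} gives $\partial_{t_k}\overline H=0$, and hence $\overline H=0$. By \Eq{eq:H}, the pull-back of $H$ to $F_k$ is $\sum_{l<k}dt_l\wedge H_l$. Contracting its differential with $Z_l$ and $Z_k$ gives $\overline{i_{Z_k}dH_l}=0$ for $l<k$. So $H_l$ solves the homogeneous version of \Eq{eq:CK}, with zero data on $F_{k-1}$, and must vanish. By induction $H=0$.

By uniqueness the local solutions fit together on a tubular neighborhood of the graph. There $\Gamma_0-\Gamma$ is closed, and its pull-back $j^*\Gamma_0$ is exact, so $\Gamma_0-\Gamma=d\Lambda$. By \Lem{lem:twist}, $Q$ is invertible on the graph, so $\Gamma$ has no other zeros in a smaller neighborhood.
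\qed

\medskip
For $\bfm=(1,\ldots,1)$ the Cauchy problems reduce to quadratures, and analyticity is not needed. Local representations of this kind go back to \cite{Car04,Sha94}. The following global statement answers the question raised in \cite{LM09}. Let $\delta_k=\det(\partial X_a/\partial x_b)_{a,b>k}$.

\begin{teo}\label{thm:LM}
A smooth volume-preserving map $f:\Rset^n\to\Rset^n$ is generated by a form \Eq{eq:LMform} satisfying \Eq{eq:LMtwist} if and only if
\[
 1/\ell_2\le|\delta_k|\le1/\ell_1\;,\qquad k=1,\ldots,n-1\;.
\]
Every smooth volume-preserving germ with all $\delta_k\neq0$ is locally generated by a form \Eq{eq:LMform}.
\end{teo}

\proof
Suppose that $\Gamma$ vanishes on the graph. There $Df=Q^{-1}P$, where $Q$ is upper triangular with diagonal $(1,B_1,\ldots,B_{n-1})$ and $P$ is lower triangular with diagonal $(B_1,\ldots,B_{n-1},1)$. Taking trailing principal minors gives $\delta_k=1/B_k$, which proves necessity.

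Conversely, let $c_k=h_k\circ j$, with $c_n=id$ and $\delta_n=1$. If $c_{k+1}$ is a diffeomorphism of $\Rset^n$, then $c_k\circ c_{k+1}^{-1}$ changes only one coordinate, and its derivative $\delta_k/\delta_{k+1}$ in that coordinate is bounded away from zero. Hence $c_{n-1},\ldots,c_1$ are all diffeomorphisms. By \Eq{eq:LMd}, the condition that $u_{k+1}$ vanish on the graph prescribes $\partial_k\Phi^k\circ c_k$ in terms of $\Phi^{k+1}$, or in terms of $x_n$ when $k=n-1$. We can therefore find $\Phi^{n-1},\ldots,\Phi^1$ by successive integrations so that $u_2=\cdots=u_n=0$ on the graph.

Now $j^*\Gamma=j^*(u_1\,dX_2\wedge\cdots\wedge dX_n)$ is closed. So, in the coordinates $c_1$, the function $u_1\circ j$ is independent of $x_1$. It can be removed by adding to $\Phi^1$ a function of its last $n-1$ arguments, which leaves $u_2$ unchanged. Then $\Gamma$ vanishes on the graph, and $\partial_{k,k+1}\Phi^k\circ c_k=1/\delta_k$. Since $c_k$ is onto, \Eq{eq:LMtwist} holds everywhere, and by \Thm{thm:global} $\Gamma$ has no other zeros. For a germ, the same integrations are done in small boxes.
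\qed

\medskip
For the other types, analyticity cannot be dropped from \Thm{thm:analytic}.

\begin{teo}\label{thm:smooth}
Suppose that some $m_i\ge2$ and that $\Delta_\bfm(A)\ne0$. Then there is a $C^\infty$ volume-preserving diffeomorphism $f$, with $f(0)=0$ and $Df(0)=A$, that is not generated near the origin by any smooth form of type $\bfm$.
\end{teo}

\proof
We take a shear $f(x)=A(x+\chi(\kappa\cdot x)e)$ with $\kappa\cdot e=0$. Here $\chi(s)$ is smooth, zero for $s\le0$ and positive for $s>0$.

First we choose $\kappa$ and $e$. Put $w^i(\lambda)=\sum_k\lambda^kw_{p_i+k}$. Since the $w_a$ form a basis, there is a real $\kappa$ with $\kappa_n\neq0$ and all $\kappa\cdot w_a\ne0$, such that each polynomial $\kappa\cdot w^i(\lambda)$ has simple roots and one of them has a nonreal root $\lambda_0$. For fixed $i$, the vectors $w^i(\lambda)$ at the roots span the intersection of $\kappa^\perp$ with the span of $w_{p_i},\ldots,w_{p_{i+1}}$. These intersections span $\kappa^\perp$. So the $n-1$ vectors $w^i(\lambda)$, taken at all the roots, form a basis of the complexification of $\kappa^\perp$.

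The forms $j_A^*\theta^i_b(\lambda)$ span the annihilator of $w^i(\lambda)$. Hence at each root there is a combination $\zeta$ of the $\theta^i_b(\lambda)$ with $j_A^*\zeta=\kappa\cdot dx$. At $\lambda_0$ this $\zeta$ is not real. Otherwise it would involve no $\theta^i_b$ with $b\in I_i$, and $\kappa\cdot w^i(\lambda)$ would vanish identically. Thus $\operatorname{Im}\zeta=\mu\cdot(A^{-1}dX-dx)$ with $\mu\neq0$. As $\zeta$ does not contain $dx_n$, we have $\mu_n=0$, so $\mu$ is not parallel to $\kappa$. Choose a real $e\in\kappa^\perp$ with $\mu\cdot e\ne0$ whose coefficient $c$ along the basis vector $w^i(\lambda_0)$ is nonzero.

Suppose that $f$ is generated near the origin. Restrict $\Gamma$ to the space $X=A(x+te)$, with coordinates $(x,t)$, and define $V=W(A)u-te$. By \Eq{eq:cartan}, the equation $d\Gamma=\omega$ implies
\begin{equation}\label{eq:V}
 \partial_tV=\sum_bC_b\,\partial_{x_b}V\;,\qquad \nabla\cdot V=0\;,
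\end{equation}
with constant real matrices $C_b$. On the hypersurface $t=\chi(\kappa\cdot x)$ we have $V=-\chi e$. A derivative of $V$ in an $x$-direction orthogonal to $\kappa$ solves \Eq{eq:V} and vanishes on this hypersurface, which is noncharacteristic at the origin. By Holmgren's uniqueness theorem \cite[Thm.~8.6.5]{Hor83}, it vanishes near the origin. So $V$ depends only on $t$ and $s=\kappa\cdot x$, and $\partial_tV=C\partial_sV$ with $C=\sum\kappa_bC_b$.

Regard each $\zeta$ as a linear function. The form $\exp(\zeta)\,\eta^i(\lambda)$ is closed, so it gives a solution of \Eq{eq:V}. Therefore the basis vector $w^i(\lambda)$ is an eigenvector of $C$, with eigenvalue $\zeta(0,Ae)$. In particular $C$ preserves $\kappa^\perp$. Since $\kappa\cdot\partial_sV=0$ and $V(0)=0$, the field $V$ takes values in $\kappa^\perp$. Its coefficient $\psi$ along $w^i(\lambda_0)$ satisfies $\partial_t\psi=\tau\partial_s\psi$, where $\operatorname{Im}\tau=\mu\cdot e\neq0$. Thus $\psi$ is a holomorphic function of $s+\tau t$. On the curve $t=\chi(s)$ it equals $-c\chi(s)$, so it vanishes on an arc without vanishing identically. This is a contradiction.
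\qed

\section{Classification}\label{sec:class}

In this section we keep only the linearity of the implicit equations. If $u(q)=0$ and $Q(q)$ is invertible, let $f_u$ be the germ defined by $u=0$ near $q\in N$.

\begin{defi}
A vector space $\cU$ of smooth maps from an open subset of $N$ to $\Rset^n$ is a \emph{generating system} if the following hold.
\begin{enumerate}
 \item Every germ $f_u$ with $u\in\cU$ preserves volume.
 \item There is a nonempty open set $\cO\subset N\times SL_n(\Rset)$ such that each analytic volume-preserving germ with $(x,f(x),Df(x))\in\cO$ agrees at $x$, to any given finite order, with some $f_u$.
\end{enumerate}
The \emph{symbol} of $\cU$ at $q$ is the space $T_q=\{(P(q),Q(q))\;|\;u\in\cU,\ u(q)=0\}$.
\end{defi}

Let $N_0$ be the projection of $\cO$ to $N$. An \emph{equivalence} replaces $u$ by $R\,u(S_1x,S_2X)$, where the three matrices are constant and invertible and $\det S_1=\det S_2$. It acts on symbols by $(P,Q)\mapsto(RPS_1,RQS_2)$.

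Let $\cU_\bfm$ be the space of smooth $u$ on $N$ with $(P,Q)\in T_\bfm$ everywhere. For such $u$ we have $d\sum u_a\eta_a=\ell\omega$, and $d\ell\wedge\omega=0$ forces $\ell$ to be constant. So $\cU_\bfm$ consists of the coefficient vectors of the forms $\ell\,\Gamma_0-d\Lambda$, with $\Lambda$ of type $\bfm$.

\begin{teo}\label{thm:class}
Let $n\ge3$.
\begin{enumerate}
 \item Each $\cU_\bfm$ is a generating system with symbol $T_\bfm$. The $2^{n-2}$ spaces $T_\bfm$ are pairwise inequivalent.
 \item For any generating system, the symbol at each point of an open dense subset of $N_0$ is equivalent to some $T_\bfm$.
 \item If a generating system on $N$ contains the constants and is invariant under translations, then an equivalence carries it into some $\cU_\bfm$. If, in addition, every smooth volume-preserving germ with one-jet in $\cO$ equals some $f_u$, then $\bfm=(1,\ldots,1)$.
\end{enumerate}
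\end{teo}

The proof occupies the rest of the section. We first find the shape of the symbol, and then count exponential solutions.

\subsection{The Symbol}

Fix $q\in N_0$ and write $T=T_q$. The identity $\det P=\det Q$ holds on the nonempty open subset of $T$ where $Q$ is invertible, and hence on all of $T$. The image of $(P,Q)\mapsto Q^{-1}P$ contains an open subset of $SL_n(\Rset)$, so by Sard's theorem this map is a submersion at some point. After an equivalence, that point is $(\one,\one)$. Then
\begin{equation}\label{eq:onto}
 (P,Q)\mapsto Q-P\ \text{ maps $T$ onto the traceless matrices.}
\end{equation}
The trace argument in the next proof is modeled on a proof of Gerstenhaber's theorem on spaces of nilpotent matrices \cite{MOR91}.

\begin{lem}\label{lem:symbol}
The space $T$ has dimension $n^2$, and the only pairs in it with $P=Q$ are the multiples of $(\one,\one)$. After conjugation, there are two partitions of $\{1,\ldots,n\}$ into intervals, and a bijection $I\mapsto J$ between them that preserves size, such that $T$ consists of all pairs with the following properties: $P$ is block lower triangular for the $I$'s, $Q$ is block upper triangular for the $J$'s, and each two paired blocks satisfy a fixed relation
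\[
 P_I=gQ_Jg^{-1}\quad\text{(direct)}\qquad\text{or}\qquad P_I=gQ_J\tp g^{-1}\quad\text{(transposed)}\;.
\]
\end{lem}

\proof
From $\det(\one+sP)=\det(\one+sQ)$ we get $\tr P^k=\tr Q^k$ on $T$ for all $k$. For $k=2$ this says that $T$ is isotropic for the nondegenerate form $\tr PP'-\tr QQ'$, so $\dim T\le n^2$. By \Eq{eq:onto}, $\dim T\geq n^2$. This proves the first sentence, and shows that $T=T^\perp$. Polarizing the case $k=3$ gives $\tr P^2P'=\tr Q^2Q'$, so $(P^2,Q^2)\in T^\perp=T$. Hence $T$ is closed under the Jordan product $P\circ P'=PP'+P'P$.

Let $T_1$ and $T_2$ be the two projections of $T$. Since $T=T^\perp$, the orthogonal complement of $T_1$ under the trace form is $K_1=\{P\;|\;(P,0)\in T\}$. This space consists of nilpotent matrices and is closed under $\circ$. By Jacobson's theorem \cite[Ch.~II, \S2]{Jac62}, any such space is strictly lower triangular in some basis. So $T_1=K_1^\perp$ contains all lower triangular matrices.

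Let $E_{ab}$ be the matrix units. For $a\neq b$ we have $E_{aa}\circ(E_{bb}\circ P)=P_{ab}E_{ab}+P_{ba}E_{ba}$, so $T_1$ is spanned by matrix units. Also $E_{ab}\circ E_{bc}=E_{ac}$ for $a\ne c$. It follows that $T_1$ is a full algebra of block triangular matrices, and that $K_1$ is its strictly block triangular part. The same holds for $T_2$ and $K_2$, in some other basis.

Any two flags have a common adapted basis. In such a basis there are total preorders on the indices such that $E_{ab}\in T_1$ when $b\preceq_1a$, and $E_{ab}\in T_2$ when $a\preceq_2b$. By \Eq{eq:onto}, $T_1+T_2$ contains every matrix, so $a\prec_1b$ implies $a\preceq_2b$. If we order the basis by $\preceq_1$ and break ties by $\preceq_2$, then $T_1$ is block lower triangular and $T_2$ is block upper triangular.

Finally, $T/(K_1\times K_2)$ is the graph of a Jordan isomorphism between the two algebras of diagonal blocks. By Herstein's theorem \cite{Her56}, a Jordan homomorphism onto a prime ring of characteristic zero is a homomorphism or an antihomomorphism. So each $P_I$ depends on a single $Q_J$, through an isomorphism or an anti-isomorphism of matrix algebras. These have the stated forms by the Skolem--Noether theorem.
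\qed

\medskip
Blocks of size one will be regarded as direct. Call $q\in N_0$ \emph{regular} if the values $u(q)$, $u\in\cU$, fill $\Rset^n$. This is an open condition. It is also dense. Indeed, by \Eq{eq:onto} there are $n$ members of $\cU$ that vanish at $q$ and have independent derivatives along a given nonzero vector $(v,v)$. Their values at $q+\varepsilon(v,v)$ are independent for small $\varepsilon\ne0$. From now on $q$ is regular, and we take it as the origin.

\subsection{Exponential Solutions}

Let $\cS$ be the space of formal power series $u(x,X)$, with values in $\Cset^n$, for which $(P,Q)$ has all its coefficients in $T\otimes\Cset$. Let $\cS_k$ be its homogeneous part of degree $k$. Put $D_b=\partial_{x_b}+\partial_{X_b}$, and for $\kappa\in\Cset^n$ define
\[
 \cS(\kappa)=\{u\in\cS\;|\;D_bu=\kappa_bu\text{ for all }b\}\;.
\]

\begin{lem}\label{lem:lower}
For every $\kappa$, $\dim\cS(\kappa)\ge n-1$.
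\end{lem}

\proof
At every point near $q$, the one-jets of members of $\cU$ form a space of dimension $n+n^2$. These spaces therefore form a smooth vector bundle. So all $u\in\cU$ satisfy a linear system $\mathsf a\,Du+\mathsf b\,u=0$ with smooth coefficients, where $\ker\mathsf a(q)$ corresponds to $T$. Consequently the leading Taylor term at $q$ of any $u\in\cU$ lies in $\cS$. The $k$-jets of $\cU$ at $q$ thus form a space of dimension at most $\sum_{l\le k}\dim\cS_l$.

On the other hand, fix a one-jet in $\cO$ over $q$, and choose polynomials $f_1,\ldots,f_{n-1}$ with this one-jet and arbitrary terms of degrees $2$ to $k$. Then $\det Df=1$ prescribes the derivative of $f_n$ along a nonvanishing vector field, and has an analytic solution with the required one-jet. The $k$-jet of each such $f$ is that of some $f_u$, and it depends smoothly on the $k$-jet of $u$. By Sard's theorem,
\begin{equation}\label{eq:growth}
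 \sum_{l\le k}\dim\cS_l\ge(n-1)\left[\binom{n+k}{n}-n-1\right]\;.
\end{equation}

Let $\cM$ be the quotient of $\Cset[\partial_x,\partial_X]^n$ by the submodule generated by the linear equations of $T$. It is a graded module with dual $\cS$, and $\cS(\kappa)$ is the dual of $\cM/(D-\kappa)\cM$. If $u\in\cS(0)$, then $P=Q$, so $du=c\,d(X-x)$ for a scalar series $c$. Taking the differential shows that $c$ is constant. Thus $\cS(0)$ has finite dimension, and by the graded Nakayama lemma $\cM$ is finitely generated over $\Cset[D_1,\ldots,D_n]$. If its rank is $\varrho$, the left side of \Eq{eq:growth} is $\varrho\,k^n/n!+O(k^{n-1})$. Hence $\varrho\ge n-1$. The lemma follows, since every fiber of a finitely generated module has dimension at least its rank.
\qed

\medskip
Call $I$ a \emph{shift block} if its pairing is direct and $J=I+1$.

\begin{lem}\label{lem:upper}
For generic $\kappa$ there is a decomposition $\cS(\kappa)=\bigoplus_I\cS_I$ with $\dim\cS_I\le|I|$. The inequality is strict unless $I$ is a shift block.
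\end{lem}

\proof
Assume that all $\kappa_b\neq0$. For $u\in\cS(\kappa)$ we have $Q-P=u\kappa\tp$, and taking the trace gives $\kappa\cdot u=0$. If $u(0)=0$, then $P(0)=Q(0)$ is a scalar matrix, which must be zero since $\kappa\tp Q=0$. So the first derivatives of $u$ vanish at $0$. They also lie in $\cS(\kappa)$, and by induction $u=0$. Thus $u\mapsto u(0)$ embeds $\cS(\kappa)$ in $\kappa^\perp$.

Decompose $\cS(\kappa)$ into joint generalized eigenspaces $\cG$ of the operators $(\partial_x,\partial_X)$, with eigenvalues $(\xi,\Xi)$, where $\xi+\Xi=\kappa$. A derivative with nonzero eigenvalue has an inverse on $\cG$ that is a polynomial in that derivative. Hence
\begin{equation}\label{eq:cancel}
 \text{any component of $u\in\cG$ annihilated by such a derivative is zero.}
\end{equation}
Each $\cG$ contains an eigenvector $v\exp(\xi\cdot x+\Xi\cdot X)$, so $(-v\xi\tp,v\Xi\tp)\in T\otimes\Cset$. If $v_c\neq0$, then $v_c\xi_c$ or $v_c\Xi_c$ is nonzero. So there are paired blocks $I$ and $J$ on which both matrices are nonzero. Triangularity gives
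\begin{equation}\label{eq:support}
 \xi_b=0\ \text{ for }b>\max I\;,\qquad \Xi_b=0\ \text{ for }b<\min J\;.
\end{equation}
In particular $I$ is the last block on which $\xi\neq0$. Let $\cS_I$ be the sum of the spaces $\cG$ that lead to $I$.

Write $m=|I|$, $J=I+s$, $p=\min I$ and $p'=\max J=p+m+s-1$, and suppose that $\cS_I\ne0$. Since no $\kappa_b$ vanishes, \Eq{eq:support} forces $s\le m$. By triangularity and \Eq{eq:cancel}, the components $u_c$ of any $u\in\cS_I$ vanish for $c<p$ and for $c>p'$. Together with $\kappa\cdot u(0)=0$, this gives
\[
 \dim\cS_I\le m+s-1\;.
\]
This settles the shift blocks and all blocks with $s\le0$. Two cases remain.

\emph{Direct pairing, $s\ge2$.} The pairing makes $\xi_I\tp$ a multiple of $\Xi_J\tp g^{-1}$. With \Eq{eq:support}, the eigenvalue then depends polynomially on $(p-1)+(n-p')+m+1=n-s+1<n$ parameters. So this case does not occur for generic $\kappa$.

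\emph{Transposed pairing, $m\ge2$ and $1\le s\le m$.} We show that $\dim\cS_I\le1$. Let $u\in\cG\subset\cS_I$ and $b>\max I$. The components of $\partial_{x_b}u$ in $I$ vanish by triangularity. Its components in $J$ then vanish by the pairing and \Eq{eq:cancel}. Since $I\cup J=\{p,\ldots,p'\}$, we get $\partial_{x_b}u=0$. Similarly $\partial_{X_b}u=0$ for $b<\min J$. In particular $\partial_{x_p}=\kappa_p$ and $\partial_{X_{p'}}=\kappa_{p'}$ on $\cS_I$.

For $a,b\in I$ put $\partial'_a=\sum_{c\in J}g_{ac}\partial_{X_c}$ and $\tilde u_b=-\sum_{c\in J}u_c(g^{-1})_{cb}$. The pairing reads
\[
 \partial_{x_b}u_a=\partial'_a\tilde u_b\;.
\]
Let $\phi=\tilde u_p/\kappa_p$. Taking $b=p$ gives $u_a=\partial'_a\phi$, and then $\partial'_a(\tilde u_b-\partial_{x_b}\phi)=0$ for all $a$. Since $\partial_{X_{p'}}$ is a combination of the $\partial'_a$, it follows that $\tilde u_b=\partial_{x_b}\phi$. Thus $\phi$ determines $u$. For $c\in I\cap J$ we have two expressions for $u_c$. Comparing them, we see that $\phi$ is annihilated by the constant vector fields
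\[
 \partial'_c+\sum_{b\in I}g_{bc}\partial_{x_b}\ \ (c\in I\cap J)\;,\qquad
 \partial_{x_b}\ \ (b>\max I)\;,\qquad \partial_{X_b}\ \ (b<\min J)\;.
\]
These are independent and do not depend on $\kappa$. Their number is $(m-s)+(n-p-m+1)+(p+s-1)=n$. If their span contains a nonzero combination of the $D_b$, then $\phi=0$ for generic $\kappa$. Otherwise they span all directions together with the $D_b$, and $\phi$ is determined by $\phi(0)$.
\qed

\subsection{Proof of \Thm{thm:class}}

We begin with the second statement. The sizes of the blocks add up to $n$, so by Lemmas \ref{lem:lower} and \ref{lem:upper} at most one block is not a shift block. The block containing $n$ cannot be one. Let its size be $m$.

Suppose first that $m=n$. Then $T=\{(\sigma(Q),Q)\}$, where $\sigma$ is an automorphism or an antiautomorphism that fixes only scalars. The centralizer of any matrix contains a matrix whose minimal polynomial has degree $n$, as one sees by adding different scalars to the blocks of the rational canonical form. This rules out an automorphism, which fixes the centralizer of $g$. For an antiautomorphism, $\sigma^2$ is conjugation by some matrix. If $Q$ commutes with that matrix, then $Q+\sigma(Q)$ and $\sigma(Q)Q$ are fixed by $\sigma$, and so are scalars. Hence $Q$ satisfies a quadratic equation, and $n\le2$.

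So $m<n$. The partners of the shift blocks cover $\{2,\ldots,n-m+1\}$. The remaining indices, which include $1$, must form an interval, so $m=1$. Thus the blocks are $I_1,\ldots,I_r,\{n\}$ and $\{1\},J_1,\ldots,J_r$ for some composition $\bfm$. The relations are $P_{I_i}=g_iQ_{J_i}g_i^{-1}$ and $P_{nn}=Q_{11}$.

It remains to remove the $g_i$. Let $U_i$ be the span of the coordinate vectors $e_{p_i},\ldots,e_{p_{i+1}}$. Define two surjections $U_i\to\Rset^{m_i}$ by $\alpha v=v_{I_i}$ and $\beta v=g_iv_{J_i}$. We claim that $\beta-\lambda\alpha$ has a one-dimensional kernel for every $\lambda\in\Cset$. Consider the $(n-1)$-dimensional space of all $(\xi,\Xi)$ that satisfy \Eq{eq:support} for $(I_i,J_i)$, together with $\xi_{I_i}\tp=-\lambda\,\Xi_{J_i}\tp g_i^{-1}$. For any $v$ in the kernel, $(-v\xi\tp,v\Xi\tp)\in T\otimes\Cset$, and so $v\cdot(\xi+\Xi)=0$. If the kernel had dimension at least two, then $\xi+\Xi$ would lie in a space of dimension $n-2$. It would vanish for some nonzero $(\xi,\Xi)$, giving a pair with $P=Q$ of rank one. This contradicts \Lem{lem:symbol}.

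Therefore the $m_i\times(m_i+1)$ pencil $\beta-\lambda\alpha$ has full rank for all $\lambda\in\Cset\cup\{\infty\}$. By Kronecker's theorem \cite[Ch.~XII]{Gan59}, such a pencil is a single singular block. That is, $U_i$ has a real basis $e'_{p_i},\ldots,e'_{p_{i+1}}$ with
\[
 \beta e'_{p_i}=0\;,\qquad \beta e'_{c+1}=\alpha e'_c\quad(c\in I_i)\;,\qquad \alpha e'_{p_{i+1}}=0\;.
\]
The two end vectors are multiples of $e_{p_i}$ and $e_{p_{i+1}}$. After rescaling, these bases therefore join into a basis of $\Rset^n$. The matrix $R$ that takes each $e'_c$ to $e_c$ preserves both flags, so $RP$ and $RQ$ keep their triangular shapes. The relations become $(RP)_{I_i}=(RQ)_{J_i}g_i^{-1}$, together with a proportionality between $(RP)_{nn}$ and $(RQ)_{11}$. Multiplying $RQ$ on the right by $S_2=\operatorname{diag}(c,g_1^{-1},\ldots,g_r^{-1})$, for a suitable $c\neq0$, gives $T_\bfm$. Since $\det P=\det Q$ both before and after this change, $\det S_2=1$. This proves the second statement.

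For the first statement, the germs defined by $\cU_\bfm$ preserve volume because $\det P=\det Q$ on $T_\bfm$. Take $\cO=N\times\{\Delta_\bfm\neq0\}$. \Thm{thm:analytic} provides a local analytic $u$ for each analytic germ with one-jet in $\cO$, and the Taylor polynomials of $u$ belong to $\cU_\bfm$. The affine members of $\cU_\bfm$ show that its symbol is all of $T_\bfm$. Next, consider the subspaces of $\Rset^n$ whose images under all the matrices $P$ of $T_\bfm$ span a space of the same dimension. They are exactly the members of the flag that these matrices preserve. Their dimensions are unchanged by equivalence, and determine $\bfm$.

For the third statement, translation invariance makes the symbol the same at every point, so we may assume that it is $T_\bfm$. Since $u-u(q)\in\cU$, every $u\in\cU$ has $(P,Q)\in T_\bfm$ everywhere, and so $\cU\subset\cU_\bfm$. If $u$ defines a germ $f_u$, then $\ell=Q_{11}\neq0$, and $u/\ell$ comes from a form of type $\bfm$. The last assertion now follows from \Thm{thm:smooth}.
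\qed

\section{Conclusions}

For $n\ge3$ there are exactly $2^{n-2}$ types of linear generating systems for volume-preserving maps, and each is realized by generating forms. The type $(1,\ldots,1)$ of Carroll, Lomel\'{\i} and Meiss has $n-1$ scalar twist conditions. At the other extreme, the type $(n-1)$ has a single twist matrix, as in the symplectic case. All types generate the analytic maps that satisfy their twist condition, while only the first generates all such smooth maps.

The hypothesis $n\ge3$ was used once, to exclude a single transposed block. For $n=2$ this block does occur: it is the symbol $\{(\operatorname{adj}Q,Q)\}$ of Poincar\'e's generating function. That function therefore has no linear analogue for volume-preserving maps in higher dimensions.

Two questions remain open. For systems with variable coefficients we have classified the symbols, but not the systems up to nonlinear changes of coordinates. Also, \Thm{thm:analytic} gives a form only near the graph, and for the new types we do not know which maps have a generating form on all of $N$.

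\end{document}
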